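# Attached transonic shocks on multidimensional wedges: Lipschitz edges for weak shocks, rigidity for strong shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady potential flow past a wedge in $\mathbb R^n$, $n\ge3$. The weak transonic shock persists when the leading edge is replaced by any Lipschitz graph of small slope. No decay is assumed, and the solution is unique among all flows with velocity uniformly close to the background. For the strong shock, a given decaying perturbation of the wall and the incoming flow admits only an $(n-2)$-parameter family of edges through a given point. Consequently, an arbitrarily small compactly supported bump on a straight-edged wedge destroys the attached strong shock.

## 1. Setting and results

### 1.1 The problem

Write $x=(x_1,x_2,z)$ with $z\in\mathbb R^{n-2}$. Fix $\gamma>1$ and $\alpha\in(0,1)$, and put
$$\rho(U)=\big(1-\tfrac{\gamma-1}2|U|^2\big)^{\frac1{\gamma-1}},\qquad A(U)=\rho(U)U,\qquad H(U,\tilde U)=(A(U)-A(\tilde U))\cdot(\tilde U-U).$$

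The *background* is a planar transonic shock attached to the wall $\{x_2=0,\ x_1>0\}$. It has a supersonic state $U^-$, a subsonic state $U^+=(q,0,U')$ with $q>0$, and unit normal $\mathbf n=(\sin\vartheta,-\cos\vartheta,0)$ with $0<\vartheta<\pi/2$. With $u_\pm=U^\pm\cdot\mathbf n$ and $\rho_\pm=\rho(U^\pm)$,
$$U^--U^+=(u_--u_+)\mathbf n,\qquad \rho_-u_-=\rho_+u_+,\qquad u_->u_+ .$$
Let $c_+^2=\rho_+^{\gamma-1}$ and $\mu=(1-q^2/c_+^2)^{1/2}$. Define $\omega,\psi\in(0,\pi/2)$ and $\lambda>0$ by
$$\tan\omega=\mu\tan\vartheta,\qquad \tan\psi=\frac{q\cos\vartheta}{\mu u_-},\qquad \lambda=\frac\psi\omega .$$
The shock is *weak* if $\lambda>1$ and *strong* if $\lambda<1$. We check in §3.1 that this is the shock-polar criterion of [CF, Remark 6.2].

The *data* are an edge function $e(z)$, a wall function $W(x_1,z)$ and an upstream potential $\varphi^-(x)$. Here $e$ is continuous. With $\varrho(x)=x_1-e(z)$, the functions $W,\varphi^-$ are continuous on $\{\varrho\ge0\}$ and $C^{2,\alpha}_{\rm loc}$ on $\{\varrho>0\}$. The edge is $E=\{\varrho=0,\ x_2=W\}$. Set
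$$\xi=(\nabla\varphi^--U^-,\nabla W).$$
In applications $\varphi^-$ solves the flow equation ahead of the shock and is extended behind it. We use no equation for $\varphi^-$.

An *attached shock* is a pair $(\Sigma,\varphi)$ with the following properties.

- $\Sigma(x_1,z)$ has the same regularity as $W$, with $\Sigma=W$ on $\{\varrho=0\}$ and $\Sigma>W$ on $\{\varrho>0\}$.
- With $\Omega=\{\varrho>0,\ W<x_2<\Sigma\}$, the function $\varphi\in C(\overline\Omega)\cap C^{2,\alpha}_{\rm loc}(\overline\Omega\setminus E)$ satisfies
$$\begin{aligned}
&\operatorname{div}A(\nabla\varphi)=0&&\text{in }\Omega,\\
&\nabla\varphi\cdot\nabla(x_2-W)=0&&\text{on }\{x_2=W,\ \varrho>0\},\\
&\varphi=\varphi^-,\quad H(\nabla\varphi,\nabla\varphi^-)=0&&\text{on }\{x_2=\Sigma,\ \varrho>0\}.
\end{aligned}\tag{1}$$

It is *$\delta$-close* if $\sup_\Omega|\nabla\varphi-U^+|\le\delta$. When $\delta$ and $\sup|\xi|$ are small, such a flow is subsonic and satisfies the entropy condition.

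We use the scaled norms
$$|f|_{k;x,R}=\sum_{j\le k}R^j\sup|D^jf|+R^{k+\alpha}[D^kf]_\alpha ,$$
taken over the part of the open ball $B_R(x)$ where $f$ is defined, and write $|f|_{k;x}=|f|_{k;x,\varrho(x)/2}$. The data have *size at most* $\varepsilon\le\frac12$ if
$$\operatorname{Lip}e\le\varepsilon\qquad\text{and}\qquad |\xi|_{1;x}\le\varepsilon\ \text{ whenever }\varrho(x)>0 .$$
This condition is invariant under dilations. Constants depend only on the background, $n,\gamma,\alpha$ and any exponents named.

### 1.2 Previous results

- **Chen and Fang [CF]** proved stability of the weak shock for all $n\ge3$ when the edge is unperturbed and $\nabla W$ vanishes on it at a Hölder rate. They asked whether the strong shock is also stable, as it is for $n=2$.
- **Chen, Chen and Xiang [CCX]** allowed the edge to move when $n=3$. They require $e$ to be small in $C^{2,\alpha}(\mathbb R)$. They also require the perturbations of $W$ and $\varphi^-$ to be small in weighted $C^{3,\alpha}$ norms, which force $C^{2,\alpha}$ regularity up to the edge and algebraic decay of $\xi$ away from it. Uniqueness holds among solutions obeying their weighted estimate.
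- **Li, Xu and Yin [LXY]** considered the strong shock for $n=3$, a thin flat wedge, large incoming speed and periodic upstream perturbations. They showed that the problem is already uniquely solvable when attachment is imposed at one point, so that the full problem is overdetermined. Their Remark 1.2 notes that, to verify instability, one must still show that attachment fails somewhere.

To my knowledge these are the best previous results.

### 1.3 New results

**Theorem A (weak shocks).** *Let $n\ge3$ and $\lambda>1$. There are $\delta,\varepsilon_0,C>0$ such that the following holds for all data of size at most $\varepsilon\le\varepsilon_0$.*

*(a) There is exactly one $\delta$-close attached shock. It satisfies $|\nabla\varphi-U^+|_{1;x}\le C\varepsilon$ for $x\in\Omega$.*

*(b) Let $-1<\sigma<\lambda-1$. If $|\xi|_{1;x}\le M\varrho^\sigma$ and $|e(z)-e(z')|\le M|z-z'|^{1+\sigma}$, then $|\nabla\varphi-U^+|_{1;x}\le CM\varrho^\sigma$.*

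*(c) Let $0<\sigma<\min(1,\lambda-1)$. If $|\nabla\xi|_{0;x}\le M\varrho^{\sigma-1}$ and $[\nabla e]_\sigma\le M$, then $[\nabla\varphi]_{\sigma;\Omega}\le CM$.*

*In (b) and (c), $M$ is arbitrary, and $\varepsilon_0$ and $C$ depend on $\sigma$.*

Part (a) removes the smoothness and boundedness of the edge, the decay of the data, and the restriction to $n=3$ in [CCX]. Uniqueness requires only an $L^\infty$ bound on the velocity. Parts (b) and (c) recover the decay and edge regularity of [CF, CCX], with explicit exponents.

The hypothesis on the edge is optimal. By Lemma 1, a $\delta$-close attached shock can exist only if $\operatorname{Lip}e\le C(\delta+\sup|\xi|)$. The theorem covers serrated edges, and also the delta wing $e=\varepsilon|z|$, $W=0$ in a uniform stream. For the delta wing, uniqueness shows that the flow is conical.

**Theorem B (strong shocks).** *Let $n\ge3$ and $\lambda<\beta<1$. There are $\delta,\varepsilon_0,a_0,C>0$ with the following property. Let $W\in C^4(\mathbb R^{n-1})$ and $\varphi^-\in C^4(\mathbb R^n)$ satisfy*
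$$|D^j\xi|\le\varepsilon(1+|x_1|+|z|)^{\beta-1-j}\qquad(0\le j\le3)\tag{2}$$
*with $0\le\varepsilon\le\varepsilon_0$.*

*(a) For each $a\in\mathbb R^{n-2}$ with $|a|\le a_0$ there is a Lipschitz function $e_a$ with*
$$|e_a(z)-a\cdot z|\le C\varepsilon\min(|z|,|z|^\beta)$$
*such that $(e_a,W,\varphi^-)$ has a $C(\varepsilon+|a|)$-close attached shock.*

*(b) Conversely, let $e$ be continuous with $e(0)=0$, and suppose that $(e,W,\varphi^-)$ has a $\delta$-close attached shock. Then $e=e_a$ for some $|a|\le a_0$, and the shock is the one in (a).*

*If $\varepsilon=0$, these edges are affine and the downstream flows are uniform.*

Since $\beta$ may be taken close to $1$, every algebraic decay rate is allowed.

**Theorem C (nonexistence).** *Let $n\ge3$ and $\lambda<1$. There is $\delta>0$ with the following property. Let $W_0\in C_c^\infty(\{x_1>0\})$ satisfy*
$$\iint x_1^{-1-\lambda}\,W_0(x_1,z)\,dx_1\,dz\ne0 .$$
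*Then for all sufficiently small $\varepsilon\neq0$, the data $e=0$, $W=\varepsilon W_0$, $\varphi^-=U^-\cdot x$ have no $\delta$-close attached shock.*

Every nonzero $W_0\ge0$ qualifies, and these perturbations lie in the class used in [CF]. So the question of Chen and Fang has a negative answer for every strong shock and every $n\ge3$.

We do not treat the detachment state $\lambda=1$. Theorem B does not cover the periodic perturbations of [LXY].

We use the hodograph map of [CF]. Angular barriers are classical [Li], and barriers are used for this problem in [CCX]. The idea of freeing the edge except at one point is from [LXY]. We derive estimates from Liouville theorems by scaling, following Simon [Si].

## 2. Reduction to a fixed domain

### 2.1 The hodograph map

Let $\ell(y)=(U^--U^+)\cdot y=\ell_1y_1+\ell_2y_2$, so that $\ell_1>0>\ell_2$. Let
$$Q=\{y=(y_1,y_2,z):\ y_2>0,\ \ell(y)>0\}.$$
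Its open faces are $\Gamma_0\subset\{y_2=0\}$ and $\Gamma_1\subset\{\ell=0\}$, and its edge is $E_0$. Put $Q^*=\overline Q\setminus E_0$ and $r=(y_1^2+y_2^2)^{1/2}$. We parametrize flows by a function $w$ on $\overline Q$ through
$$x_w(y)=\big(y_1+w,\ y_2+W(y_1+w,z),\ z\big),\qquad \varphi\circ x_w=\varphi^-\circ x_w-\ell.\tag{3}$$

Let $\Theta[w]=(\Theta_0,\Theta_1)=(\xi\circ x_w,(\nabla\xi)\circ x_w)$. Differentiating (3) gives
$$\nabla\varphi\circ x_w=\nabla\varphi^-\circ x_w-(Dx_w)^{-\top}\nabla\ell=:V(\nabla w,\Theta_0).$$
The function $V$ is smooth near $(0,0)$, and $V(p,0)=U^++\ell_1p/(1+p_1)$. After one more differentiation and division by $\ell_1$, system (1) becomes
$$\mathcal A(\nabla w,\Theta_0):D^2w+\mathcal C(\nabla w,\Theta_0)\cdot\Theta_1=0\ \text{ in }Q,\qquad G_j(\nabla w,\Theta_0)=0\ \text{ on }\Gamma_j .\tag{4}$$
Here $\mathcal A,\mathcal C,G_j$ are smooth near $(0,0)$, where
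$$\mathcal A=DA(U^+)=\rho_+\big(I-c_+^{-2}U^+\otimes U^+\big),\quad G_j=0,\quad \nabla_pG_0=\mathbf e_2,\quad \nabla_pG_1=\mathbf B:=\nabla_UH(U^+,U^-).$$

**Lemma 1.** *Let $\sup|\xi|\le\varepsilon$, with $\delta+\varepsilon$ small. Every $\delta$-close attached shock has the form (3), where $w\in C^{2,\alpha}_{\rm loc}(Q^*)$ solves (4), $|\nabla w|\le C(\delta+\varepsilon)$ and $w|_{E_0}=e$.*

*Conversely, every such solution of (4) with small gradient and trace $e$ defines an attached shock. For every $w$ with small gradient and trace $e$, the map $x_w$ is bi-Lipschitz and $\varrho\circ x_w\asymp r$.*

*Proof.* The gradient of $\varphi^--\varphi$ is within $\delta+\varepsilon$ of $\nabla\ell$. Differentiating $\varphi^--\varphi=0$ along the shock gives $\partial_1(\Sigma-W)=\tan\vartheta+O(\delta+\varepsilon)$.

So for fixed $z$ and $y_2=x_2-W\ge0$, the points of $\overline\Omega$ correspond to a half-line of values of $x_1$. On it, $\varphi^--\varphi$ starts from $0$ and increases at rate $\ell_1+O(\delta+\varepsilon)$. Hence $\ell(y)=\varphi^--\varphi$ defines a bijection $\overline\Omega\to\overline Q$. Off the edge its differential is $I+O(\delta+\varepsilon)$. Its inverse has the form $x_w$, with $w$ as stated.

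Conversely, if $\nabla w$ is small, then $x_w$ is bi-Lipschitz and $\varrho\circ x_w=y_1+w(y)-w(0,0,z)\asymp r$. Also $y_1+w$ increases along the rays of $\Gamma_1$ normal to $E_0$. So $x_w(\Gamma_1)$ is a graph over $\{\varrho>0\}$, and $x_w(Q)$ is the region between it and the wall. ∎

### 2.2 Norms and basic estimates

On $Q^*$ write $|f|_{k;y}=|f|_{k;y,r(y)/2}$. For triples $F=(f,g_0,g_1)$ defined on $(Q,\Gamma_0,\Gamma_1)$, and for pairs $\Theta$, put
$$|F|_y=r|f|_{0;y}+|g_0|_{1;y}+|g_1|_{1;y},\qquad|\Theta|_y=|\Theta_0|_{1;y}+r|\Theta_1|_{0;y}.$$
For $0<s\le1$, the spaces $X^s$ and $Y^s$ are defined by finiteness of
$$\|u\|_s=\sup_y r^{1-s}|\nabla u|_{1;y},\qquad\|F\|_s=\sup_y r^{1-s}|F|_y .$$

A bound $|\nabla u|\le r^{s-1}$ implies $|u(y)-u(y')|\le C|y-y'|^s$. To see this, move both points a distance $|y-y'|$ parallel to the bisector of $Q$, and then join them by a segment.

Thus functions in $X^s$ have traces on $E_0$. A bounded sequence in $X^s$ that is bounded at $0$ has a subsequence converging in $C_{\rm loc}(\overline Q)\cap C^2_{\rm loc}(Q^*)$. The norms are lower semicontinuous for this convergence.

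For $h\in\mathbb R^{n-2}$ let $\tau_h$ be translation by $h$ in $z$, and let $d_h=\tau_h-1$. Define
$$Lu=\big(DA(U^+):D^2u,\ \partial_2u|_{\Gamma_0},\ \mathbf B\cdot\nabla u|_{\Gamma_1}\big).$$
Let $\mathcal N(w,\Theta)$ be $Lw$ minus the left sides of (4). Then (4) reads
$$Lw=\mathcal N(w,\Theta[w]).$$
Both $L$ and $\mathcal N$ commute with $\tau_h$, and $\mathcal N(0,0)=0$.

An *$\eta$-perturbation* is a linear operator
$$Pu=(\mathsf p:D^2u+r^{-1}\mathsf p'\cdot\nabla u,\ \mathsf p_0\cdot\nabla u,\ \mathsf p_1\cdot\nabla u)$$
with $|\mathsf p|_{0;y},|\mathsf p'|_{0;y},|\mathsf p_j|_{1;y}\le\eta$. It satisfies $|Pu|_y\le C\eta|\nabla u|_{1;y}$.

Suppose that $\|w\|_1,\|\tilde w\|_1,\sup_y|\Theta|_y,\sup_y|\tilde\Theta|_y\le\eta$, with $\eta$ small. The integral mean value formula applied to (4) gives
$$\mathcal N(w,\Theta)-\mathcal N(\tilde w,\tilde\Theta)=P(w-\tilde w)+\mathcal R,\qquad|\mathcal R|_y\le C|\Theta-\tilde\Theta|_y,\tag{5}$$
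where $P$ is a $C\eta$-perturbation.

We use the local interior and oblique Schauder estimates [GT, Theorem 6.2 and Lemma 6.29]. They bound the $C^{2,\alpha}$ norm on a smaller ball or half-ball by the supremum of the solution, the $C^\alpha$ norm of the source and the $C^{1,\alpha}$ norm of the boundary data. Let $m>0$ be a weight whose values are uniformly comparable on each ball $B_{r(y)/2}(y)$. For small perturbations $P$, rescaling and covering give
$$\sup_y\frac{|\nabla u|_{1;y}}{m}\le C\sup_y\frac{|\nabla u(y)|+|(L-P)u|_y}{m}.\tag{6}$$
The same holds with $|u(y)|/r$ in place of $|\nabla u(y)|$.

**Lemma 2.** *If the data in Lemma 1 have size at most $\varepsilon$, then $\|w\|_1\le C(\delta+\varepsilon)$.*

*Proof.* Put $\eta=\delta+\varepsilon$ and $\Phi(y,R)=|\nabla w|_{1;y,R}$ for $R\le r(y)/2$. We first show that
$$\Phi(y,R)\le1\quad\Longrightarrow\quad\Phi(y,R/2)\le C\eta.\tag{7}$$
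If $\Phi(y,R)\le1$, then $|\Theta_0|_{1;y,R}+R|\Theta_1|_{0;y,R}\le C\varepsilon$. Write $G_j(p,\xi)=G_j(0,\xi)+\tilde b_j(p,\xi)\cdot p$ and regard (4) as a linear problem for $w$. It is uniformly elliptic and oblique, because $|\nabla w|\le C\eta$. Its coefficients are bounded in the scaled Hölder norms, its data are $O(\varepsilon)$, and $\operatorname{osc}_{B_R}w\le C\eta R$. The Schauder estimates give (7).

Let $R(y)$ be the largest $R\le r(y)/2$ with $\Phi(y,R)\le1$. It has a positive lower bound on each compact subset of $Q^*$. Suppose that $R(y^0)<r(y^0)/10$. As long as possible, choose $y^{i+1}$ with
$$|y^{i+1}-y^i|\le2R(y^i),\qquad R(y^{i+1})<R(y^i)/2.$$
These points stay within $4R(y^0)$ of $y^0$. So the process stops at a point $y$ with $R:=R(y)<r(y)/6$.

By (7), $\Phi(y',R/4)\le C\eta$ whenever $|y'-y|\le2R$. Hence $\Phi(y,2R)\le C\eta\le1$, which contradicts the definition of $R$. Thus $R(y)\ge r(y)/10$ everywhere, and (7) with a covering argument proves the lemma. ∎

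## 3. The linear problem

### 3.1 Normal form and barriers

We have $\mathbf B=DA(U^+)(U^--U^+)-A(U^+)+A(U^-)$ and $\rho_+(u_--u_+)=(\rho_+-\rho_-)u_-$. Therefore
$$\Big(\frac{\mathbf B_1}\mu,\mathbf B_2\Big)=(\rho_+-\rho_-)u_-\big[(\mu\sin\vartheta,-\cos\vartheta)-\tan\psi\,(\cos\vartheta,\mu\sin\vartheta)\big].$$
This is a positive multiple of $(\sin\omega,-\cos\omega)-\tan\psi\,(\cos\omega,\sin\omega)$. Hence $\mathbf B_1/\mathbf B_2=\mu\tan(\psi-\omega)$. This ratio is denoted $\nu_1/\nu_2$ in [CF], and its sign is that of $\lambda-1$.

If $\lambda\ne1$, then $\mathbf B_1\ne0$. By the implicit function theorem, for small constants $a,\xi_0$ there is a vector $p(a,\xi_0)=(p_1,p_2,a)$ with
$$G_0(p,\xi_0)=G_1(p,\xi_0)=0,\qquad|p|\le C(|a|+|\xi_0|).\tag{8}$$
The function $p\cdot y$ solves (4) with $\Theta=(\xi_0,0)$.

The rows $\mathbf e_1/\mu$ and $\mathbf e_2$ are orthonormal for the form $DA(U^+)/\rho_+$. Complete them to a matrix $T$ with $T\,DA(U^+)\,T^\top=\rho_+I$; then $T\mathbf e_2=\mathbf e_2$. In the variables $Ty$, with polar coordinates $(r,\theta)$ in the first two, $Q=\{0<\theta<\omega\}$. Up to positive factors, $L=(\Delta,b_0\cdot\nabla,b_1\cdot\nabla)$, where
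$$b_0\cdot\nabla=r^{-1}\partial_\theta,\qquad b_1\cdot\nabla=-r^{-1}\partial_\theta-\tan\psi\,\partial_r+b'\cdot\nabla_z$$
for a constant vector $b'$. Each $b_j$ has inward normal component $1$.

We use these variables in the rest of §3. The change preserves translations along the edge and affects our estimates only through constants. In §3.1 and §3.3 we allow any $0<\omega\le\pi/2$, $0\le\psi<\pi/2$ and $b'$, with $\lambda=\psi/\omega$.

For $0<s<\pi/(2\omega)$ with $s\neq\lambda$, let
$$S_s=r^s\big(\cos s\theta\mp\kappa(1+\theta)\big),$$
where $\kappa>0$ is small and the upper sign is used when $s<\lambda$. On $\Gamma_1$,
$$b_1\cdot\nabla(r^s\cos s\theta)=sr^{s-1}\sin(s\omega-\psi)/\cos\psi.$$
Therefore
$$S_s\asymp r^s,\qquad\pm\Delta S_s\le-cr^{s-2},\qquad\pm b_j\cdot\nabla S_s\le-cr^{s-1}\ \text{ on }\Gamma_j.\tag{9}$$

We extend edge functions by
$$\mathcal Ee(y)=\int e(z+rz')\chi(z')\,dz',$$
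where $\chi\in C_c^\infty(B_1)$ has integral $1$. For continuous $e$, the trace of $\mathcal Ee$ is $e$. Differentiating the kernel gives
$$|\nabla\mathcal Ee|_{1;y}\le Cr^{-1}\operatorname{osc}_{B_{2r}(z)}e .\tag{10}$$
In particular $\|\mathcal Ee\|_1\le C\operatorname{Lip}e$.

### 3.2 The weak case

Let $\lambda>1$. A *barrier* is a positive $S\in C^2(Q^*)$ with
$$r|\nabla S|+r^2|D^2S|\le CS,\qquad r^2\Delta S\le-cS,\qquad r\,b_j\cdot\nabla S\le-cS\ \text{ on }\Gamma_j .$$
Positive combinations of two barriers are barriers, with uniform constants. By (9), $S_s$ is a barrier for $0<s<\lambda$.

For $0<\sigma<\min(1,\lambda-1)$ and small $\kappa'>0$,
$$\tilde S_\sigma=S_{1+\sigma}+\kappa'|y|^\sigma S_1\asymp r|y|^\sigma$$
is also a barrier. Indeed, the terms in which $|y|^\sigma$ is differentiated are $O(\kappa'r^{\sigma-1})$ in the equation and $O(\kappa'r^\sigma)$ on the faces, because $|y|^{\sigma-1}\le r^{\sigma-1}$. They are absorbed by (9) for $S_{1+\sigma}$.

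**Lemma 3 (comparison).** *For each barrier $S$ there are $\eta,C>0$ with the following property. Let $M\ge0$, and let $v\in C(Q^*)$ with $v/r$ bounded above. Suppose that on $\{v>0\}$ the function $v$ is $C^2$ and satisfies*
$$r^2\Delta v+\eta\big(r^2|D^2v|+r|\nabla v|+v\big)\ge-MS\quad\text{in }Q,$$
$$r\,b_j\cdot\nabla v+\eta\big(r|\nabla v|+v\big)\ge-MS\quad\text{on }\Gamma_j .$$
*Then $v\le CMS$.*

*Proof.* Let $S_*=S_{1/2}+\tilde S_\sigma$ for one fixed admissible $\sigma$. Then $r/S_*\to0$ uniformly as $r\to0$ or $|y|\to\infty$. If $v>C_0MS$ somewhere, then $(v-C_0MS)/S_*$ attains a positive maximum $t$ in $Q^*$. At that point the barrier $\bar S=C_0MS+tS_*$ touches $v$ from above.

At an interior touching point, $\nabla v=\nabla\bar S$ and $D^2(v-\bar S)\le0$. So for $\eta\le1$,
$$\Delta(v-\bar S)+\eta|D^2(v-\bar S)|\le0.$$
At a touching point on $\Gamma_j$, $\nabla(v-\bar S)$ is a nonpositive multiple of the inward normal. So
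$$b_j\cdot\nabla(v-\bar S)+\eta|\nabla(v-\bar S)|\le0.$$
In either case the hypothesis gives $-MS\le(-c+C\eta)\bar S$. This is false if $C\eta\le c/2$ and $C_0=2/c$. ∎

**Proposition 4.** *Let $\lambda>1$. For $F\in Y^1$ and Lipschitz $e$ there is a unique $u\in X^1$ with $Lu=F$ and $u|_{E_0}=e$. It satisfies $\|u\|_1\le C(\|F\|_1+\operatorname{Lip}e)$.*

*Proof.* By (10) we may take $e=0$. Uniqueness follows from Lemma 3.

Let $K_k=\overline Q\cap\{1/k\le r\le k,\ |z|\le k\}$. Choose smooth bounded domains $Q_k\subset Q$, with closure in $Q^*$, that agree with $Q$ near $K_k$. Choose a cutoff $0\le\chi\le1$ on $\partial Q_k$, equal to $1$ near $K_k$ and supported where $\partial Q_k$ agrees with $\partial Q$.

Write $F=(f,g_0,g_1)$ and $S=S_1$, and let $\nu$ be the inward normal. Solve
$$\Delta(Sv)=f\ \text{ in }Q_k,\qquad\chi\,S^{-1}\big(b_j\cdot\nabla(Sv)-g_j\big)+(1-\chi)(\partial_\nu v-v)=0\ \text{ on }\partial Q_k .$$
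As a problem for $v$, this has an inward oblique boundary field, and strictly negative zeroth-order coefficients both inside and on the boundary. Such a problem has a unique $C^{2,\alpha}$ solution [GT, Theorem 6.31].

Evaluating at a positive maximum or negative minimum of $v$ gives $|v|\le C\|F\|_1$, uniformly in $k$. By the local Schauder estimates, a subsequence of the functions $Sv$ converges to a solution of $Lu=F$ with $|u|\le C\|F\|_1r$. Now apply (6). ∎

### 3.3 The strong case

Let $\lambda<\beta<1$. We use the following maximum principle.

**(MP)** *Let $v$ be bounded and continuous on $\overline Q\cap\{r\le R\}$, and $C^2$ off $E_0$. If $\Delta v\ge c>0$ and $b_j\cdot\nabla v\ge c$ for $0<r<R$, then $\sup v$ equals its supremum over $\{r=0\}\cup\{r=R\}$.*

Indeed, for small $\kappa>0$ the function $v-\kappa(1+|z|^2)^{1/2}$ satisfies strict inequalities and attains its maximum. The maximum cannot lie in $0<r<R$. Now let $\kappa\to0$.

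**Lemma 5 (Liouville).** *Let $Lu=0$ and $|\nabla u|\le C(1+r^{\beta-1})$. Then $u$ is constant in each of the following cases:*

1. *$u$ is independent of $z$;*
2. *$u\in X^\beta$;*
3. *$u|_{E_0}=0$.*

*Proof.* *Case 1.* With $\zeta=re^{i\theta}$, the function
$$f(\zeta)=\zeta^{-\lambda}(ru_r-iu_\theta)\tag{11}$$
is holomorphic in the sector. The two boundary conditions say that $f$ is real on the two sides. Moreover $|f|\le C(r^{\beta-\lambda}+r^{1-\lambda})$. By reflection, $f(\zeta^{\omega/\pi})$ extends to an entire function of sublinear growth that vanishes at $0$. So $f=0$.

*Case 2.* Let $v=d_hu$. Then $Lv=0$, and
$$|v|\le C\min(|h|^\beta,|h|r^{\beta-1}),\qquad|v(y)-v(0,0,z)|\le Cr^\beta .$$
Suppose that $m=\sup v>0$. Choose $R$ such that $v\le m/2$ for $r\ge R$. Fix $s\in(\lambda,\beta)$, and choose $t>0$ with $tS_s\le m/2$ on $r=R$. By (9) and (MP),
$$v+tS_s\le m\quad\text{for }r\le R.$$
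Hence a maximizing sequence for $v$ has $r\to0$, and so $\sup_{E_0}v=m$. Taking the supremum over $z$ in the last inequality gives $m-Cr^\beta+ct\,r^s\le m$. This is false for small $r$.

Thus $d_hu\le0$ for every $h$. So $u$ is independent of $z$, and Case 1 applies.

*Case 3.* By (6), $|D^2u|\le C/r$ for $r\ge1$. So $|\nabla d_hu|\le C_hr^{\beta-1}$, and $d_hu\in X^\beta$ by (6). By Case 2, $d_hu$ is constant, and it vanishes on $E_0$. So $d_hu=0$, and Case 1 applies. ∎

**Proposition 6.** *Let $\lambda<\beta<1$.*

*(i) $L$ is an isomorphism from $\{u\in X^\beta:u(0)=0\}$ onto $Y^\beta$.*

*(ii) If $u\in X^\beta\cup X^1$ has Lipschitz trace $e$ and $Lu\in Y^1$, then $\|u\|_1\le C(\|Lu\|_1+\operatorname{Lip}e)$.*

*Proof.* *A priori estimates.* Take either $m=r^{\beta-1}$, or $m=1+r^{\beta-1}$ together with the condition $u|_{E_0}=0$. We claim that
$$\sup_y|\nabla u|_{1;y}/m\le C\sup_y|Lu|_y/m\tag{12}$$
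whenever the left side is finite.

If not, there are $u_k$ for which the left side is $1$ and $\sup|Lu_k|_y/m\to0$. By (6) there are points $y^k$ with $|\nabla u_k(y^k)|\ge c\,m(y^k)$. Translate so that $y^k$ has $z=0$, and let $r_k=r(y^k)$. A subsequence of
$$\frac{u_k(r_ky)-u_k(0)}{r_k\,m(y^k)}$$
converges to a nonconstant solution of $Lu=0$. For the first weight the limit lies in $X^\beta$. For the second it vanishes on $E_0$ and has $|\nabla u|\le\max(1,r^{\beta-1})$. Both contradict Lemma 5.

By dilation, (12) holds with the same constant for $m=1+\kappa r^{\beta-1}$ and all $\kappa>0$. Apply it to $u-\mathcal Ee$ and let $\kappa\to0$. This proves (ii).

*Surjectivity.* Deform $(\psi,b')$ linearly to $(0,0)$, and then deform $\omega$ to $\pi/2$. Identify the sectors by linear maps. This gives a norm-continuous path of operators, each with $\lambda<\beta$ and hence satisfying (12). The constant is uniform by compactness of the path. By the method of continuity it suffices to solve the Neumann problem in a quarter space.

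Given $F\in Y^\beta$, cut it off at $r\sim1/k$ and $|y|\sim k$. The resulting $F_k$ are compactly supported in $Q^*$, and $\|F_k\|_\beta\le C\|F\|_\beta$. Reflect the data evenly. The Newtonian potential plus two single-layer potentials gives a solution $u_k\in C^{2,\alpha}_{\rm loc}(Q^*)$ of $Lu_k=F_k$, with $|\nabla u_k|\le C_k(1+|y|)^{1-n}$.

By (6), $u_k\in X^\beta$. So (12) gives $\|u_k\|_\beta\le C\|F\|_\beta$. A subsequence of $u_k-u_k(0)$ converges to the required solution. ∎

## 4. Proof of Theorem A

**Existence.** For a large constant $K$, let
$$\mathcal K=\{w:\ \|w\|_1\le K\varepsilon,\ w|_{E_0}=e\}.$$
This set contains $\mathcal Ee$. It is convex, and compact in $C_{\rm loc}(\overline Q)\cap C^2_{\rm loc}(Q^*)$. If $K\varepsilon$ is small, then $\varrho\circ x_w\asymp r$ for $w\in\mathcal K$. So $|\Theta[w]|_y\le C\varepsilon$, with $C$ independent of $K$.

Let $\hat w$ be the solution of $L\hat w=\mathcal N(w,\Theta[w])$, $\hat w|_{E_0}=e$, given by Proposition 4. By (5),
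$$\|\hat w\|_1\le C\varepsilon+CK^2\varepsilon^2.$$
Fix $K$ large and then $\varepsilon_0$ small, so that $\hat w\in\mathcal K$.

The map $w\mapsto\hat w$ is continuous. Indeed, if $w_k\to w$, every subsequential limit of $\hat w_k$ solves the problem defining $\hat w$, and so equals $\hat w$. The Schauder–Tychonoff theorem gives a fixed point. By Lemma 1 it defines an attached shock, and $\nabla\varphi\circ x_w=V(\nabla w,\Theta_0)$ gives the estimate in (a). This shock is $\delta$-close if $C\varepsilon_0\le\delta$.

**Uniqueness.** Let $(\Sigma_i,\varphi_i)$, $i=1,2$, be $\delta$-close, with domains $\Omega_i$ and hodograph functions $w_i$. Put $\eta=\delta+\varepsilon$. By Lemmas 1 and 2,
$$|D^2\varphi_i|\le C\eta/\varrho,\qquad0\le\varphi^--\varphi_i\le C\varrho\qquad\text{in }\Omega_i .$$

Let $u=(\varphi_1-\varphi_2)^+$ on $\overline\Omega_1\cap\overline\Omega_2$, and $u=0$ elsewhere in $\overline\Omega_1$. On the second shock, $\varphi_1-\varphi_2=\varphi_1-\varphi^-\le0$. So $u$ is continuous, and $\{u>0\}$ does not meet the second shock. Also $u\le C\varrho$.

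On $\{u>0\}$, subtracting the equations and the slip conditions gives
$$|DA(U^+):D^2u|\le C\eta\big(|D^2u|+|\nabla u|/\varrho\big),\qquad|\partial_2u|\le C\eta|\nabla u|\ \text{ on the wall}.$$

Now let $x$ be a point of the first shock with $u(x)>0$. Let $x'$ be the point of the second shock vertically above it. Since $u(x)=(\varphi^--\varphi_2)(x)$ and $\partial_2(\varphi^--\varphi_2)\le\ell_2/2<0$, we have $|x-x'|\le Cu(x)$. The function $H(\nabla\varphi_2,\nabla\varphi^-)$ vanishes at $x'$, so its absolute value at $x$ is at most $C\eta u/\varrho$. Subtracting $H(\nabla\varphi_1,\nabla\varphi^-)=0$ gives
$$|\mathbf B\cdot\nabla u|\le C\eta\big(|\nabla u|+u/\varrho\big)\quad\text{at }x.$$

Finally, $|Dx_{w_1}-I|+r|D^2x_{w_1}|\le C\eta$. So for small $\eta$, the function $u\circ x_{w_1}$ satisfies the hypotheses of Lemma 3 with $M=0$. Hence $u=0$.

By symmetry, $\varphi_1=\varphi_2$ on $\overline\Omega_1\cap\overline\Omega_2$. Since $\varphi^--\varphi_i>0$ in $\Omega_i$, neither shock can enter the other domain. Thus $\Sigma_1=\Sigma_2$.

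**Part (b).** By (5), $(L-P)w=\mathcal R$, where $P$ is a $C\varepsilon$-perturbation and $|\mathcal R|_y\le CMr^\sigma$. Let $v=w-\mathcal Ee$. By (10),
$$|\nabla\mathcal Ee|_{1;y}\le CMr^\sigma,\qquad |v|\le Cr,\qquad|(L-P)v|_y\le CMr^\sigma .$$
Lemma 3, applied to $\pm v$ with the barrier $S_{1+\sigma}$, gives $|v|\le CMr^{1+\sigma}$. Then (6) gives $|\nabla w|_{1;y}\le CMr^\sigma$, and (b) follows.

**Part (c).** We have $|\nabla\Theta_0|\le CMr^{\sigma-1}$, so $[\Theta_0]_{\sigma;\overline Q}\le CM$. Fix a point of $E_0$ and translate it to $0$. Put $\xi_0=\Theta_0(0)$, $a=\nabla e(0)$ and $p=p(a,\xi_0)$. Then
$$|\Theta[w]-(\xi_0,0)|_y\le CM|y|^\sigma,\qquad|\nabla\mathcal E(e-a\cdot z)|_{1;y}\le CM|y|^\sigma .$$
Let $v=w-p\cdot y-\mathcal E(e-a\cdot z)$. By (5) and (8), $|v|\le Cr$ and $|(L-P)v|_y\le CM|y|^\sigma$ for a $C\varepsilon$-perturbation $P$. Lemma 3 with the barrier $\tilde S_\sigma$, followed by (6), gives $|\nabla v|_{1;y}\le CM|y|^\sigma$.

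In particular $|D^2w|\le CMr^{\sigma-1}$ on $\{z=0\}$. The edge point was arbitrary, so this holds throughout $Q$. Hence $[\nabla w]_\sigma\le CM$, and (c) follows because $x_w$ is bi-Lipschitz. ∎

## 5. Proof of Theorem B

All hodograph functions in this section vanish at $0$. Write $w_a=p(a,0)\cdot y$ and $\langle y\rangle=1+|y|$.

**Step 1: the data.** We have $\Theta_i[w](y)=\Xi_i(y,w(y))$, where
$$\Xi_i(y,t)=(D^i\xi)\big(y_1+t,\ y_2+W(y_1+t,z),\ z\big).$$
For $y\in Q$ and $|t|\le\frac12|y|\cos\vartheta$, hypothesis (2) gives
$$|D^j\Xi_i|\le C\varepsilon\langle y\rangle^{\beta-1-i-j}\qquad(i+j\le3).$$
So for small $\|w\|_1$ and $\|\tilde w\|_1$, the chain rule yields
$$|\Theta[w]|_y\le C\varepsilon\langle y\rangle^{\beta-1},\qquad|\nabla_z\Theta[w]|_y\le C\varepsilon\langle y\rangle^{\beta-2},\tag{13}$$
$$|\Theta[w]-\Theta[\tilde w]|_y\le C\varepsilon\langle y\rangle^{\beta-2}|w-\tilde w|_{1;y}\le C\varepsilon\langle y\rangle^{2\beta-2}\|w-\tilde w\|_\beta .$$
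Each power of $\langle y\rangle$ in these two lines is at most $\min(1,r^{\beta-1})$.

Let $N(w)=\mathcal N(w,\Theta[w])$. Suppose that $\varepsilon,|a|,\|w\|_1,\|\tilde w\|_1\le\eta$, with $\eta$ small. Then (5) gives
$$\begin{aligned}
\|N(w)-Lw_a\|_s&\le C\eta\|w-w_a\|_s+C\varepsilon\qquad(s=\beta,1),\\
\|d_hN(w)\|_\beta&\le C\eta\|d_hw\|_\beta+C\varepsilon\min(1,|h|),\\
\|N(w)-N(\tilde w)\|_\beta&\le C\eta\|w-\tilde w\|_\beta .
\end{aligned}\tag{14}$$
For the second line we used $\tau_hN(w)=\mathcal N(\tau_hw,\tau_h\Theta[w])$.

**Step 2: a bound for $L^{-1}$.** For functions and for triples put
$$\|v\|_*=\|v\|_\beta+\|v\|_1+\sup_{h\ne0}\|d_hv\|_\beta/|h| .$$
We claim that the inverse in Proposition 6(i) satisfies $\|L^{-1}F\|_*\le C\|F\|_*$.

Let $\|F\|_*\le1$ and $v=L^{-1}F$. Proposition 6(i) gives $\|v\|_\beta\le C$ and $\|d_hv\|_\beta\le C|h|$. Hence the trace $g$ of $v$ satisfies
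$$|d_hg|\le C|h|^\beta,\qquad|d_{h'}d_hg|\le C|h||h'|^\beta .$$
For $|h|\ge1$ this gives $|d_hg|\le C|h|$. For $0<|h|<1$, choose an integer $k$ with $1\le k|h|\le2$. Then
$$k|d_hg|\le|d_{kh}g|+\sum_{j<k}|d_{jh}d_hg|\le C,$$
so again $|d_hg|\le C|h|$. Thus $g$ is Lipschitz, and Proposition 6(ii) bounds $\|v\|_1$.

**Step 3: existence.** The set $\{v:\ v(0)=0,\ \|v\|_*\le K\varepsilon\}$ is complete for the metric $\|\cdot\|_\beta$, by lower semicontinuity. On it consider the map
$$v\longmapsto L^{-1}\big(N(w_a+v)-Lw_a\big).$$
Take $\eta=C(a_0+K\varepsilon_0)$ in (14). By Step 2, the image of $v$ has $\|\cdot\|_*$ norm at most $C\eta K\varepsilon+C\varepsilon$. The map has Lipschitz constant $C\eta$ for $\|\cdot\|_\beta$.

Choose $K$ large and then $a_0,\varepsilon_0$ small. The map is then a contraction of the set into itself. Its fixed point gives a solution $w^a$ of (4) with
$$\|w^a-w_a\|_*\le K\varepsilon .\tag{15}$$
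Let $e_a=w^a|_{E_0}$. Lemma 1 gives part (a). If $\varepsilon=0$, then $w^a=w_a$, which is a uniform flow with an affine edge.

**Step 4: differences of an arbitrary solution.** Let $w$ be the hodograph function of a shock as in (b). Lemma 1 gives $\operatorname{Lip}e\le C(\delta+\varepsilon)$. Since $e(0)=0$, we have $\varrho\le C(|x_1|+|z|)$. So by (2) the data have size at most $C(\delta+\varepsilon)$. Lemma 2 gives $\|w\|_1\le\eta:=C(\delta+\varepsilon)$. We choose $\delta,\varepsilon_0$ so small that $\eta\le a_0$.

By (5) and (13), $(L-P)d_hw=\mathcal R$, where $P$ is a $C\eta$-perturbation and $\|\mathcal R\|_\beta\le C\varepsilon$. Also
$$|\nabla d_hw|\le C\min(1,|h|/r)\le C|h|^{1-\beta}r^{\beta-1}.$$
So $d_hw\in X^\beta$ by (6). We may therefore apply Proposition 6(i) and absorb $P$, which gives
$$\|d_hw\|_\beta\le C\varepsilon\qquad\text{uniformly in }h.\tag{16}$$

**Step 5: rigidity for flat data.** Suppose that $Lw_\infty=\mathcal N(w_\infty,0)$, $w_\infty(0)=0$ and $\|w_\infty\|_1\le\eta$. The proof of (16), with $\varepsilon=0$, shows that each $d_hw_\infty$ is constant. So the trace of $w_\infty$ is a linear function $a\cdot z$, with $|a|\le\eta$.

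The function $w_\infty-w_a\in X^1$ vanishes on $E_0$. By (5) and Proposition 6(ii),
$$\|w_\infty-w_a\|_1\le C\eta\|w_\infty-w_a\|_1.$$
Hence $w_\infty=w_a$.

**Step 6: conclusion.** Let $|h_k|\to\infty$. A subsequence of $\tau_{h_k}w-w(0,0,h_k)$ converges to some $w_\infty$. By (13), $\tau_{h_k}\Theta[w]\to0$ locally. So Step 5 gives $w_\infty=w_a$ for some $|a|\le a_0$.

Passing to the limit in (16) gives $\|w-w_a\|_\beta\le C\varepsilon$. Together with (15), this shows that $w-w^a\in X^\beta$. The last line of (14) and Proposition 6(i) now give
$$\|w-w^a\|_\beta\le C(a_0+K\varepsilon_0)\|w-w^a\|_\beta .$$
Hence $w=w^a$, which proves (b). ∎

## 6. Proof of Theorem C

Fix $\beta=(1+\lambda)/2$ and take $\delta$ from Theorem B. Suppose that $\delta$-close attached shocks $\varphi_k$ exist for a sequence $0\ne\varepsilon_k\to0$. Since $e=0$, Theorem B forces $a=0$. By (15), their hodograph functions $w^{(k)}$ satisfy $\|w^{(k)}\|_*\le C|\varepsilon_k|$.

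**Linearization.** By (3),
$$\varepsilon_k^{-1}(\varphi_k-U^+\cdot x)\circ x_{w^{(k)}}=\ell_1w^{(k)}/\varepsilon_k+\ell_2W_0(y_1+w^{(k)},z).$$
A subsequence converges in $C^2_{\rm loc}(Q^*)$ to some $u\in X^\beta$ with $u|_{E_0}=0$. Also $x_{w^{(k)}}\to\mathrm{id}$ in $C^2_{\rm loc}(Q^*)$. Dividing (1) by $\varepsilon_k$ and passing to the limit gives
$$Lu=(0,g,0),\qquad g=q\,\partial_1W_0+U'\cdot\nabla_zW_0 .$$

**Reduction to two dimensions.** Choose $\chi\in C_c^\infty(\mathbb R^{n-2})$ with $\chi(0)=1$ and $\int\chi=0$. This is possible because $n\ge3$. Put
$$u_R(y)=\int u(y_1,y_2,z-z')\,\chi(z'/R)\,dz',$$
and define $g_R$ from $g$ in the same way. Then $u_R\in X^\beta$ vanishes on $E_0$, and $Lu_R=(0,g_R,0)$. Since $\int\chi=0$ and $u$ is uniformly $\beta$-Hölder, each $u_R$ is bounded.

The functions $g_R$ are bounded in $C^2$ uniformly in $R$. They vanish unless $y_1$ lies in a fixed compact subset of $(0,\infty)$. As $R\to\infty$ they converge locally uniformly to $q\overline W'(y_1)$, where $\overline W=\int W_0\,dz$. Proposition 6(i) gives $\|u_R\|_\beta\le C$.

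By (9), there is $K$ independent of $R$ such that $\pm u_R-KS_{\lambda/2}$ satisfies the hypotheses of (MP) on every set $\{r\le R'\}$. This function vanishes on $E_0$, and it is negative on $r=R'$ for large $R'$. Hence $|u_R|\le Cr^{\lambda/2}$ uniformly in $R$.

Let $\bar u$ be a subsequential limit as $R\to\infty$. Then
$$\bar u\in X^\beta,\qquad|\bar u|\le Cr^{\lambda/2},\qquad L\bar u=(0,q\overline W',0).$$
Lemma 5, applied to $d_h\bar u$, shows that $\bar u$ is independent of $z$. By (6), $r|\nabla\bar u|\le C\min(r^\beta,r^{\lambda/2})$.

**The obstruction.** In the variables of §3, form the holomorphic function $f$ of (11) from $\bar u$. It satisfies
$$|f|\le C\min(r^{\beta-\lambda},r^{-\lambda/2}),$$
and it is real on $\theta=\omega$. By Cauchy's theorem,
$$\int_0^\infty f(r)\,\frac{dr}r=\int_0^\infty f(re^{i\omega})\,\frac{dr}r\in\mathbb R .$$
On $\theta=0$ we have $r=y_1/\mu$ and $\operatorname{Im}f=-r^{1-\lambda}q\overline W'(y_1)$. Therefore
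$$0=\int_0^\infty y_1^{-\lambda}\,\overline W'(y_1)\,dy_1=\lambda\iint x_1^{-1-\lambda}\,W_0\,dx_1\,dz .$$
Since $\lambda>0$, this contradicts the hypothesis. ∎
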